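# Seven thresholds between coherent and incoherent hexagonal patterns in semiconductor resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that hexagonal arrangements of weakly bound cavity solitons pass from coherent to incoherent in discrete steps, which are found by counting neighbours. Near the fold of the single soliton, each neighbour lowers the required pump by the same amount. A pattern therefore persists down to a threshold set by its least coordination number. There are seven thresholds, asymptotically equally spaced. In the lowest window only the perfect crystal survives. In the next two, the largest fractions of independently switchable sites are 1/7 and 1/3. The hypotheses concern one soliton only, and we verify them analytically in an open parameter region of the semiconductor resonator model.

---

Hexagonal light patterns in a semiconductor microresonator respond to a local perturbation in two ways. Taranenko, Weiss and Schäpers [1] found "incoherent" patterns, whose spots can be erased one by one, and "coherent" patterns, which do not survive this. In their simulations, holes narrowed the range of stability, and molecules of three or more solitons were stable at a pump where one or two solitons were not. They inferred a gradual transition, but gave no criterion for the defects that a pattern tolerates.

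The forces in two-dimensional clusters have since been derived asymptotically [2], and the existence ranges of particular clusters have been computed [3]. Rigorous results include multi-pulse reductions for parabolic systems [4], stable solitons and combs in one-dimensional Kerr cavities [5], and two folds on a branch of hexagonal Swift–Hohenberg patches [6]. The idea closest to ours is that of Ei, Nishiura and Ueda [7]. They reduced a one-dimensional chain of pulses near a fold to equations for positions and amplitudes, and explained why edge pulses split first. In lattice equations, whose sites cannot move, folds have been related to the state of neighbouring sites [8,9].

Here we determine the threshold of every finite or periodic pattern on the triangular lattice, in a homogeneous medium where the solitons are free to move. To our knowledge no such result was available in two dimensions.

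---

The model of [1] for the field $E$ and carrier density $N$ is

$$
\begin{aligned}
\partial_tE&=E_{\rm in}-[1+a(1-N)]E-i(\theta-bN)E+i\Delta E,\\
\partial_tN&=-\gamma\,[N-|E|^2(1-N)-d\,\Delta N].
\end{aligned}\tag{1}
$$

Here $a\ge0$ and $b$ are the absorptive and refractive coefficients, $\gamma>0$ and $d\ge0$. Let $U$ be the deviation of $(\mathrm{Re}\,E,\mathrm{Im}\,E,N)$ from a homogeneous state, and put $\mu=c_0(E_{\rm in}-E_*)$. Then (1) reads

$$\partial_tU=\mathcal D\Delta U+G(\mu,U),\qquad G(\mu,0)=0,$$

with $G$ cubic in $U$. We omit the argument $\mu$ when it is zero. We write $y$ for the transverse coordinate, $\langle\cdot,\cdot\rangle$ for the real $L^2$ product, and $\|U\|=\|(1-\Delta)U\|_{L^2}$.

Two conditions on a single soliton are needed.

**(A) Stable fold.** At $\mu=0$ there is a localized radial stationary solution $u$. For some $\beta>0$, the half-plane $\mathrm{Re}\,\lambda\ge-3\beta$ contains no spectrum of $\mathcal D\Delta+G'(0)$, and it meets the spectrum of $\mathcal D\Delta+G'(u)$ only at $0$. This eigenvalue is semisimple, with modes $\varphi_\alpha=-\partial_\alpha u$ ($\alpha=1,2$) and one radial mode $\varphi_0$. Let $\chi_0,\chi_1,\chi_2$ be the dual adjoint modes. The fold is nondegenerate, so $c_0$ and $\varphi_0$ can be scaled to give

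$$\langle\chi_0,\partial_\mu G(u)\rangle=1,\qquad\langle\chi_0,G''(u)(\varphi_0,\varphi_0)\rangle=-2 .$$

**(B) Supporting bonds.** The functions $u,\varphi_\alpha,\chi_\alpha$ and their derivatives are $O(e^{-\kappa|y|})$. With $V=G'(u)-G'(0)$, define the force and the support due to a neighbour at distance $r$ by

$$F(r)=\langle\chi_1,V\,u(\cdot+r\hat e_1)\rangle,\qquad s(r)=\langle\chi_0,V\,u(\cdot+r\hat e_1)\rangle .$$

Along a sequence of spacings $R\to\infty$, with $\eta=R^{-1/2}e^{-\kappa R}$,

$$F(R)=0,\qquad F'(R)\le-c\eta,\qquad s(R)\ge c\eta .$$

Also $F$, $s$ and their first two derivatives are $O(\eta)$ on $[R-1,R+1]$.

Let $\Lambda$ be the unit triangular lattice. A *pattern* $S$ is a nonempty finite subset of $\Lambda$ in the plane, or a nonempty subset of $\Lambda/m\Lambda$ with $m\ge6$. In the second case (1) is posed on the torus $\mathbb R^2/mR\Lambda$, and sums include periodic images.

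Let $z_j$ be the number of occupied neighbours of site $j$, and let $z(S)=\min_{j\in S}z_j$. We call $S$ *rigid* if every infinitesimal displacement that preserves the nearest-neighbour distances is a rigid motion. On the torus, rigid motions are translations. For positions $x=(x_j)$ near $x^*=RS$ and heights $h=(h_j)$, put

$$U_{x,h}=\sum_{j\in S}(u+h_j\varphi_0)(\cdot-x_j).$$

**Theorem 1 (coordination rule).** *Assume (A) and (B). Fix a pattern $S$ and a real number $\tau\ne z(S)$, and set $\mu=-\tau s(R)$. For every sufficiently small $\delta>0$ and all sufficiently large $R$ in the sequence, the following hold, with $c,C$ independent of $R$ and $\delta$.*

*(i) Let $\tau>z(S)$. Every solution starting within $\delta^2$ of $U_{x^*,0}$ reaches, by time $C\eta^{-1/2}$, a state $U_{x,h}+w$ with*

$$\min_jh_j=-\delta,\qquad |x-x^*|+\|w\|\le C\delta^2 .$$

*No stationary or rigidly moving state lies in that ball of initial data.*

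*(ii) Let $\tau<z(S)$. Every solution starting in*

$$\mathcal U_S=\{U_{x,h}+w:\ |x-x^*|\le\delta^2,\ \ 0\le h_j\le\sqrt{(7-\tau)s(R)},\ \ \|w\|\le\delta^2\sqrt\eta\,\}$$

*keeps $|h|+\|w\|=O(\sqrt\eta)$ and $|x-x^*|\le\delta$ for a time at least $c\delta/\eta$.*

*(iii) Let $\tau<z(S)$ and let $S$ be rigid. These solutions converge exponentially, modulo rigid motions, to one asymptotically stable state. It moves rigidly with speed $O(\eta^{5/4})$, and in its own frame*

$$x=x^*+O(\eta^{1/4}),\qquad h_j=\sqrt{\mu+z_js(R)}+O(\eta^{3/4}),\qquad\|w\|=O(\eta^{9/10}).$$

**Theorem 2.** *Let $\sigma=\theta/b>0$ be sufficiently small, then $\theta>0$ sufficiently large, then $\gamma$ sufficiently large, and finally $a,d\ge0$ sufficiently small. Then (1) satisfies (A) and (B) with $c_0>0$. The conditions persist under small changes of all these parameters.*

Thus the threshold of $S$ is

$$E_{\rm in}=E_*-[z(S)+o(1)]\,s(R)/c_0 .\tag{2}$$

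All seven values occur for rigid patterns:

| $z(S)$ | Example |
|---|---|
| 0 | single soliton |
| 1 | pair |
| 2 | triangle |
| 3 | filled hexagon of seven solitons |
| 4 | crystal with a triangular triple vacancy |
| 5 | crystal with a single vacancy |
| 6 | perfect crystal |

The limiting ratios $0:1:\dots:6$ of the threshold shifts contain no model parameter. For $5<\tau<6$ the crystal is coherent: it is stable, but no pattern with a vacancy persists. For $\tau>3$ no finite molecule persists, since an extreme point of its convex hull has at most three neighbours.

The window $1<\tau<2$ has stable triangles but no single solitons or pairs, which is the ordering reported in [1]. The rule also refines the observation in [1] about holes. To leading order the threshold depends on the least coordinated soliton, whatever the number of solitons missing.

The seven examples are exactly stationary. Each has two mirror lines in the plane or a rotational symmetry on the torus, and the flow preserves these, which forces the rigid velocity to vanish. Stationary solutions of (1) do not involve $\gamma$. Their existence above (2), and their absence below it, therefore hold for **every** $\gamma>0$.

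Theorem 1 also gives switching. Suppose $S$ and $S\setminus\{j\}$ are rigid and both have $z>\tau$. Subtracting soliton $j$ from the stable state of $S$ gives a point of $\mathcal U_{S\setminus\{j\}}$. Inserting $u$ at the empty site leads back into $\mathcal U_S$.

Call $\mathcal P\subset\Lambda/m\Lambda$ a *pixel set of level $k$* if $z\ge k$ for every pattern obtained by emptying a subset of $\mathcal P$. Equivalently, each site has at most $6-k$ neighbours in $\mathcal P$. This is the condition for independent switching in the window $k-1<\tau<k$.

**Proposition 3.** *At levels $k=6,5,4$, the fraction $|\mathcal P|/m^2$ is at most $0,\ 1/7,\ 1/3$. The bound $1/7$ is attained when $7\mid m$, and $1/3$ is attained up to $O(1/m)$ when $3\mid m$, with all $2^{|\mathcal P|}$ patterns rigid.*

*Proof.* Double counting gives $6|\mathcal P|\le(6-k)m^2$, which settles $k=6$ and $k=4$. For $k=5$, no two pixels share a neighbour, so they are not adjacent either. The seven-site discs around them are therefore disjoint.

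A periodic pattern is rigid if its occupied triangles cover its sites and are connected through common edges. For $k=5$ take the $\sqrt7\times\sqrt7$ sublattice. Each vacancy is then encircled by an intact ring of triangles. For $k=4$ take every third row, omitting the sites of two adjacent columns. The remaining double rows and the double column form a connected network of triangles, and each occupied pixel adds a triangle to it. ∎

---

We now prove Theorem 1. We work where $|h_j|,\|w\|\le\delta$ and $x$ is within $\delta$ of a rigid copy of $x^*$. Powers of $R$ are absorbed by slightly lowering exponents of $\eta$.

*Linear decay.* Define

$$B_xw=\big(\langle\chi_\alpha(\cdot-x_j),w\rangle\big)_{j,\alpha},\qquad P_xp=\sum_{j,\alpha}p_{j\alpha}\varphi_\alpha(\cdot-x_j),$$

$$L_x=\mathcal D\Delta+G'(U_{x,0}),\qquad M_x=L_x-P_xB_x .$$

Subtracting a projector to remove the neutral modes follows [4]. Shrink $\beta$ so that $6\beta<\min(1,\gamma)$. We claim

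$$\|e^{tM_x}\|\le Ce^{-2\beta t}.\tag{3}$$

By the Gearhart–Prüss theorem in its quantitative form [10], it suffices to bound the resolvent uniformly for $\mathrm{Re}\,\lambda\ge-3\beta$. An $L^2$ bound is enough, because differentiating the resolvent equation lifts it to $H^2$.

Consider large $|\lambda|$. A stationary soliton has $N\le1$ by the maximum principle. The field block of $L_x$ is thus a skew operator plus damping at rate at least $1-o(1)$, and its resolvent is bounded. The carrier block is self-adjoint and at most $-\gamma$, so its resolvent is $O(1/|\lambda|)$. The off-diagonal blocks are bounded. The Schur complement therefore gives a uniform bound for $(\lambda-L_x)^{-1}$. Since the modes are smooth, $(\lambda-L_x)^{-1}P_x=O(1/|\lambda|)$, and the bound passes to $M_x$.

For bounded $\lambda$, take cutoffs with $J_0^2+\sum_jJ_j^2=1$ and derivatives $O(1/R)$. Here $J_j=1$ within $R/5$ of $x_j$ and $J_j=0$ beyond $R/3$. Let $M^{(j)}$ be the one-soliton operator at $x_j$, and $M^{(0)}$ the background operator. By (A) their resolvents are bounded, since the projector moves the eigenvalue $0$ to $-1$. The sum

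$$\sum_{j\ge0}J_j(\lambda-M^{(j)})^{-1}J_j$$

inverts $\lambda-M_x$ on either side up to $O(1/R)$. Indeed, the commutators with $\mathcal D\Delta$ contribute $O(1/R)$, and all other errors are exponentially small. This proves (3).

We use the equivalent norm $\|w\|_x=\sup_{t\ge0}e^{\beta t}\|e^{tM_x}w\|$. In this norm $e^{tM_x}$ contracts at rate $\beta$. By Duhamel's formula the norm is Lipschitz in $x$.

*Reduced equations.* Write $U=U_{x,h}+w$, and let $\zeta=(x,h)$ evolve by $\dot\zeta=B_xw$. Then, exactly,

$$\dot w=M_xw+\mathcal R+\mathcal Q,\qquad\mathcal R=\mathcal D\Delta U_{x,h}+G(\mu,U_{x,h}),\tag{4}$$

where

$$\mathcal Q=G(\mu,U_{x,h}+w)-G(\mu,U_{x,h})-G'(U_{x,0})w+\sum_jh_j\dot x_j\cdot\nabla\varphi_0(\cdot-x_j).$$

As $H^2$ is an algebra, $\|\mathcal Q\|\le C(|h|+\eta+\|w\|)\|w\|$.

Each soliton contributes to $\mathcal R$ the function

$$\mu\,\partial_\mu G(u)+\tfrac12h_j^2G''(u)(\varphi_0,\varphi_0)+O(|h|^3+\eta|h|+\eta^2),$$

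which is radial about $x_j$. The rest of $\mathcal R$ consists of products of different solitons. Hence $\|\mathcal R\|\le C(|h|^2+\eta^{9/10})$.

Now pair $\mathcal R$ with $\chi_\alpha(\cdot-x_j)$. The product terms linear in a neighbour $l$ give $F$ and $s$, up to $O(\eta^{9/10}(|h|+\eta))$. By rotation and reflection symmetry the force is central. Solitons that are not neighbours lie at distance at least $\sqrt3R-2\delta$. Every remaining product has two factors centred away from $x_j$, and is bounded using

$$|y-x_j|+|y-x_l|+|y-x_{l'}|\ge\tfrac32R-3\delta .$$

If the two centres coincide, the term also contains soliton $j$ and is smaller still. Therefore

$$B_x\mathcal R=\Phi(\zeta)+O(|h|^3+\eta^{9/10}|h|+\eta^{7/5}),$$

where, with $r_{jl}=|x_j-x_l|$ and sums over occupied neighbours,

$$\Phi_j^{\rm pos}=\sum_{l\sim j}F(r_{jl})\frac{x_j-x_l}{r_{jl}},\qquad\Phi_j^{\rm ht}=\mu-h_j^2+\sum_{l\sim j}s(r_{jl}).\tag{5}$$

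For small $\delta$, (4) gives

$$\tfrac{d}{dt}\|w\|_x\le-\tfrac34\beta\|w\|_x+C(|h|^2+\eta^{9/10}),$$

with upper right derivatives understood. Also $\big|\tfrac d{dt}|h|^2\big|\le C\delta\|w\|$. Gronwall's inequality for $\|w\|_x-C_1|h|^2$, with a suitable constant $C_1$, yields

$$\|w(t)\|\le C\big(|h(t)|^2+\eta^{9/10}+\|w(0)\|e^{-\beta t/2}\big).\tag{6}$$

Introduce the corrected coordinates $(X,H)=\zeta+B_xw$. Both $B_xL_x$ and $B_xP_x-I$ are $O(\eta^{9/10})$. The leading terms linear in $w$ thus cancel, leaving

$$\frac d{dt}(X,H)=\Phi(X,H)+\Theta(\zeta,w).\tag{7}$$

Here $|\Theta|\le C(|h|^3+|h|\omega+\omega^2+\eta^{7/5})$ with $\omega=\|w\|+\eta^{9/10}$. By (6) and Young's inequality,

$$|\Theta|\le C(|h|^3+\eta^{5/4})+C\big(|h|+\|w(0)\|+\eta^{9/10}\big)\|w(0)\|e^{-\beta t/2}.\tag{8}$$

The same bounds hold with $\Phi(\zeta)$ in place of $\Phi(X,H)$ in (7).

*Proof of (i).* Start from $x=x^*$, $h=0$ and $\|w(0)\|\le\delta^2$. Choose a site $j_0$ with $z_{j_0}<\tau$, so that $\mu+z_{j_0}s(R)\le-c\eta$. Put

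$$Z=H_{j_0}+\varrho\sum_jH_j .$$

Take $\varrho>0$ small and fixed, and then $\delta\ll\varrho$. The first term of $Z$ supplies $-c\eta$ to $\dot Z$. The second supplies $-\varrho|h|^2$, at a cost of $C\varrho\eta$. By (5), (7) and (8),

$$\dot Z\le-c(\eta+|h|^2)+C\delta^2e^{-\beta t/2}.\tag{9}$$

After a time $O(\log(1/\eta))$ the last term is negligible, and (6) gives $Z^2\le C(\eta+|h|^2)$. From then on $\dot Z\le-c(\eta+Z^2)$, so $\arctan(Z/\sqrt\eta)$ decreases at rate at least $c\sqrt\eta$. The solution must leave the working region by time $C\eta^{-1/2}$.

Up to the exit time, (9) gives $\int|h|^2dt\le C\delta$, and so $\int|h|^3dt\le C\delta^2$. Equations (5)–(8) then bound $|x-x^*|$, $\|w\|$ and $\max_jh_j$ from above by $C\delta^2$. The only possible exit is $\min_jh_j=-\delta$.

The modes $\varphi_\alpha$ are linearly independent, so the exit state is at distance at least $c\delta$ from all rigid copies of $U_{x^*,0}$. A rigidly moving state would have kept a distance of at most $\delta^2$. This proves (i).

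*Proof of (ii).* Put $A=H/\sqrt\eta$. While $A$ is bounded, (7) and (8) give

$$\dot A_j=\sqrt\eta\,\big[(z_j-\tau)s(R)/\eta-A_j^2+O(\delta)\big],\qquad|\dot X|\le C\eta .$$

The first term in the bracket is bounded below by a positive constant. Hence $A_j$ stays between $-C\delta^2$ and $\sqrt{(8-\tau)s(R)/\eta}$, and it exceeds a fixed positive number after a time $O(\eta^{-1/2})$. The positions need a time at least $c\delta/\eta$ to move by $\delta$. This proves (ii).

*Proof of (iii).* Write $X=g(x^*+\xi)$, where $g$ is a rigid motion and $\xi$ is orthogonal to the infinitesimal rigid motions of $x^*$. In the frame of $g$,

$$\dot\xi=\Pi_\xi\big[\Phi^{\rm pos}(x^*+\xi)+\Theta^{\rm pos}\big].$$

Here $\Pi_\xi=\Pi_0+O(|\xi|)$ projects along the infinitesimal rigid motions of $x^*+\xi$.

Since $F(R)=0$, the force vanishes at $x^*$. Its Jacobian there is symmetric, with quadratic form

$$F'(R)\sum_{\rm bonds}\big[(\xi_j-\xi_l)\cdot\hat e_{jl}\big]^2\le-c\eta|\xi|^2$$

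by rigidity, where $\hat e_{jl}$ is the bond direction. Thus $\xi\mapsto\Pi_\xi\Phi^{\rm pos}$ is contracting at rate $c\eta$ for $|\xi|\le\delta$.

By (8) the solution never leaves the working region. After a time $t_1$, uniform over $\mathcal U_S$, it satisfies

$$|\xi|=O(\eta^{1/4}),\qquad\|w\|=O(\eta^{9/10}),\qquad A_j^2=(z_j-\tau)s(R)/\eta+O(\eta^{1/4}),\qquad A_j\ge c .$$

To prove convergence, compare two such solutions and reset $t_1$ to zero. Let $\ell$ be their distance in the variables $(x,h/\sqrt\eta)$, and let $v=\|w_1-w_2\|_{x_1}$. The estimates for $\mathcal R$ and $\Theta$ also hold for derivatives in these variables, since derivatives of the profiles have the same decay. Subtracting the two copies of (4) gives

$$\dot v\le-\tfrac12\beta v+C\eta^{9/10}\ell,\qquad|\dot\ell|\le C\eta^{-1/2}(v+\eta^{9/10}\ell).$$

For $\ell\ge\delta$ these follow from the bounds on each solution separately. With a suitable $C_2$, the quantity $v-C_2\eta^{9/10}\ell$ has derivative at most $-\beta/4$ times itself. Hence

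$$v\le C_2\eta^{9/10}\ell+Ce^{-\beta t/4}.\tag{10}$$

For each $t$, apply (10) after moving the whole second solution rigidly so that the two frames $g$ agree at that time. The Lipschitz constant of $\Theta$ is $O(\sqrt\eta)$ in $w$ and $O(\eta^{7/5})$ in $(x,h/\sqrt\eta)$. So, in the aligned frames,

$$|\Theta_1-\Theta_2|\le C\eta^{5/4}\big(|\xi_1-\xi_2|+|A_1-A_2|\big)+C_Re^{-\beta t/4}.$$

The height equations contract at rate $c\sqrt\eta$, because $A_j\ge c$. They depend on $\xi$ with Lipschitz constant $C\sqrt\eta$. For small fixed $\varrho$, the distance $\mathsf d=|\xi_1-\xi_2|+\varrho\sqrt\eta\,|A_1-A_2|$ therefore obeys

$$\dot{\mathsf d}\le-c\eta\,\mathsf d+C_Re^{-\beta t/4}.$$

Taking the second solution to be a time translate of the first shows, with (10), that $(\xi,A,g^{-1}w)$ converges exponentially. Taking two different solutions shows that the limit is unique.

The solution through the limit keeps these variables constant, so it moves rigidly. By (7) its speed is $O(\eta^{5/4})$. The attraction is uniform on $\mathcal U_S$, which is a neighbourhood of the limit, and this gives asymptotic stability. ∎

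---

We turn to Theorem 2, beginning with $a=d=0$. The construction of the soliton adapts the one-dimensional Kerr argument of [5].

Put $E=\sqrt\sigma\,\psi$, $N=\sigma n$, $E_{\rm in}=\sqrt\sigma f$, $\varepsilon=1/\theta$ and $\Gamma=\gamma/\theta$. Measure lengths in units of $\theta^{-1/2}$ and times in units of $\theta^{-1}$. Then

$$\psi_t=\varepsilon(f-\psi)+i(\Delta-1+n)\psi,\qquad n_t=-\Gamma[n-|\psi|^2(1-\sigma n)].$$

With $\nu(I)=I/(1+\sigma I)$ and $\mathcal N(\psi)=\nu(|\psi|^2)\psi$, stationary fields solve

$$(1-\Delta)\psi-\mathcal N(\psi)=i\varepsilon(\psi-f).\tag{11}$$

The small homogeneous solution is $\psi_\infty=-i\varepsilon f+O(\varepsilon^2)$.

*The conservative soliton.* At $\varepsilon=\sigma=0$, (11) has a positive radial solution $Q$, the Townes profile. Its linearization acts as $L_+$ on real parts and $L_-$ on imaginary parts. It is known [11,12] that $L_-\ge0$ with kernel spanned by $Q$, and that $L_+$ has exactly one negative eigenvalue and kernel spanned by the $\partial_\alpha Q$. By the implicit function theorem, $Q$ and these properties persist for small $\sigma>0$.

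Put $m_p=\int Q^p$. At $\sigma=0$ we have $L_+\partial_\sigma Q=-Q^5$ and $L_+(Q+y\cdot\nabla Q)=-2Q$. Hence

$$\partial_\sigma m_2=\langle Q+y\cdot\nabla Q,Q^5\rangle=\tfrac23m_6>0 .$$

Replacing $1-\Delta$ by $\Omega-\Delta$ is equivalent, by scaling, to replacing $\sigma$ by $\sigma\Omega$. For small $\sigma>0$ this gives

$$\langle Q,L_+^{-1}Q\rangle=-\tfrac12\partial_\Omega m_2<0 .$$

Let $\mathcal H_0=\mathrm{diag}(L_+,L_-)$. By the last inequality, $-i\mathcal H_0$ has a six-dimensional generalized kernel, and $\mathcal H_0$ is coercive in $H^1$ on the complementary invariant subspace [12]. That subspace consists of the $W$ with $\mathrm{Re}\,W\perp Q,\,y_\alpha Q$ and $\mathrm{Im}\,W\perp\partial_\Omega Q,\,\partial_\alpha Q$. We now fix $\sigma$.

*The fold.* Seek $\psi=\psi_\infty+e^{i\vartheta}(Q+W)$, with $W$ radial, $W\perp iQ$, and $W$ in $H^2$ with weight $e^{0.9\sqrt{1+|y|^2}}$. The implicit function theorem solves (11), apart from its component along $ie^{i\vartheta}Q$, with $W=O(\varepsilon)$. That component vanishes at $\varepsilon=0$. Dividing it by $\varepsilon$ and using $\int\mathcal N(Q)=m_1$, we obtain

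$$f\,m_1\cos\vartheta-m_2+O(\varepsilon)=0,$$

with a smooth remainder. Its solution $f(\vartheta)$ has a nondegenerate minimum at $\vartheta=O(\varepsilon)$, $f=m_2/m_1+O(\varepsilon)$. This defines $E_*$ and $u$. The radial null mode is $\partial_\vartheta\psi$, which tends to $iQ$ as $\varepsilon\to0$.

*The spectrum.* At the fold, put $\mathcal H=1-\Delta-\mathcal N'(\psi)$ and $T=-i\mathcal H$. For instantaneous carriers the linearization is $T-\varepsilon$.

The three null modes are eigenvectors of $T$ with eigenvalue $\varepsilon$. Since $T^*$ is similar to $-T$, there are also three eigenvectors with eigenvalue $-\varepsilon$. These six exhaust the spectral subspace that continues the generalized kernel. Let $\Pi$ be the corresponding projection.

On $\ker\Pi$ the form $\langle\mathcal HW,W\rangle$ is coercive by continuity, and it is conserved by $e^{tT}$. So $T$ has imaginary spectrum there. In the half-plane $\mathrm{Re}\,\lambda\ge-\varepsilon/2$, the operator $T-\varepsilon$ therefore has only a semisimple triple eigenvalue $0$.

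For finite $\Gamma$, let $(W,\delta n)$ be the perturbation. Eliminating $\delta n$ from the eigenvalue problem gives

$$\delta n=\frac{2\nu'\,\mathrm{Re}(\bar\psi W)}{1+\lambda/[\Gamma(1+\sigma|\psi|^2)]}.$$

At infinity the resulting coupling is $O(\varepsilon^2)$, while the field resolvent is at most $2/\varepsilon$. The background thus has no spectrum in the half-plane. The soliton adds decaying coefficients, so its spectrum there consists of eigenvalues.

For bounded $\lambda$ the resolvent converges in norm as $\Gamma\to\infty$. The total multiplicity remains three, and it is used up by the null modes, which do not depend on $\Gamma$.

To exclude large $\lambda$, put $\rho=\delta n-2\nu'\mathrm{Re}(\bar\psi W)$. The linearized equations are

$$W_t=(T-\varepsilon)W+i\psi\rho,\qquad\rho_t=-\Gamma(1+\sigma|\psi|^2)\rho-2\nu'\mathrm{Re}(\bar\psi W_t).$$

Let $\mathcal E=\langle\mathcal HW,W\rangle+\int\rho^2/(2\nu')$. The terms containing $\rho\,\mathcal HW$ cancel in $\dot{\mathcal E}$, and

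$$\dot{\mathcal E}=-2\varepsilon\langle\mathcal HW,W\rangle+2\varepsilon\!\int\!\rho\,\mathrm{Re}(\bar\psi W)-\Gamma\!\int\!\frac{(1+\sigma|\psi|^2)\rho^2}{\nu'}\le-2\varepsilon\mathcal E+\frac C\Gamma\|W\|_{L^2}^2 .$$

Extend these forms to Hermitian forms. For an eigenfunction, the first equation gives $|\Pi W|\le C(\|W\|_{L^2}+\|\rho\|_{L^2})/|\lambda|$. So $\mathcal E\ge c\|W\|_{L^2}^2$ once $|\lambda|$ exceeds a bound independent of $\Gamma$. But

$$(2\,\mathrm{Re}\,\lambda+2\varepsilon)\,\mathcal E\le C\|W\|_{L^2}^2/\Gamma .$$

For large $\Gamma$ this forces $W=0$, which proves the spectral part of (A).

*The tails.* The deviation $\psi-\psi_\infty$ solves a constant-coefficient equation whose source is $O(e^{-1.8|y|})$ and tends to $\mathcal N(Q)$ as $\varepsilon\to0$. The real $2\times2$ coefficient matrix has eigenvalues $p^2,\bar p^2$, where $p^2=1-i\varepsilon+O(\varepsilon^2)$. Write $p=\kappa-iq$ with $\kappa,q>0$. The radial Green function gives

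$$u=\mathrm{Re}\,[\mathbf v\,K_0(p|y|)]+O(e^{-1.7|y|}).$$

The field components of $\mathbf v$ tend to $c_Q(1,-i)$, where

$$c_Q=\int_0^\infty I_0(r)\,\mathcal N(Q)\,r\,dr>0 .$$

The same representation, with elliptic regularity, gives the decay required in (B) for the modes and all derivatives.

The large-argument expansion of $K_0$ now yields

$$r^{1/2}e^{\kappa r}(F,s)=\mathrm{Re}\,[(\mathcal A,\mathcal B)e^{iqr}]+o(1),\tag{12}$$

$$(\mathcal A,\mathcal B)=\sqrt{\frac{\pi}{2p}}\int(\chi_1,\chi_0)\cdot V\mathbf v\,e^{-py_1}\,dy .$$

The integral converges because $\chi_\alpha V=O(e^{-2\kappa|y|})$. The expansion may be differentiated in $r$.

*The signs.* The carrier component of the adjoint equation says that $\chi_\alpha\cdot G'(u)(W,\delta n)$ does not depend on $\delta n$. Both $\mathbf v$ and the $f$-derivative of the background satisfy the stationary carrier relation at infinity. Hence the pairings below may be computed with instantaneous carriers. The carrier component of $\chi_\alpha$ is $O(1/\Gamma)$ and affects only the normalization.

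The field component of $\chi_\alpha$ is a multiple of $-i\Xi_\alpha$, where $\mathcal H\Xi_\alpha=-i\varepsilon\Xi_\alpha$. In each symmetry class $\mathcal H_0$ has a simple kernel, so we may take $\Xi_0=iQ+O(\varepsilon)$ and $\Xi_1=\partial_1Q+O(\varepsilon)$.

Subtract the equation for $\Xi_1$ from $\mathcal H\partial_1\psi=i\varepsilon\partial_1\psi$, and use $L_-(y_1Q)=-2\partial_1Q$. This gives

$$\mathrm{Im}(\partial_1\psi-\Xi_1)=-\varepsilon y_1Q+O(\varepsilon^2),$$

and therefore

$$\langle-i\Xi_1,-\partial_1\psi\rangle=\tfrac12\varepsilon m_2+O(\varepsilon^2)>0 .$$

For large $\Gamma$, then, $\chi_1$ is a positive multiple of $-i\Xi_1$.

As $\varepsilon\to0$, $V$ tends to $i\mathcal N'(Q)$. Since $\partial_f\psi_\infty=-i\varepsilon+O(\varepsilon^2)$,

$$\langle-i\Xi_0,\partial_fG(u)\rangle=\varepsilon[m_1+o(1)]>0 .$$

Differentiating the stationary equation twice along the branch gives

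$$\langle\chi_0,G''(u)(\partial_\vartheta u,\partial_\vartheta u)\rangle=-f''\,\langle\chi_0,\partial_fG(u)\rangle,\qquad f''>0 .$$

The fold is therefore nondegenerate. In the normalization of (A), $c_0>0$ and $\chi_0$ is a positive multiple of $-i\Xi_0$.

Up to positive factors, the limits of the two coefficients in (12) are

$$\mathcal A\to-\int\partial_1[\mathcal N(Q)]\,e^{-y_1}dy=-\int\mathcal N(Q)\,e^{-y_1}dy,\qquad\mathcal B\to i\int\mathcal N(Q)\,e^{-y_1}dy .$$

So $F$ oscillates as $-\cos qr$ and $s$ as $-\sin qr$, with phase errors that vanish as $\varepsilon\to0$. The zeros of $F$ with $F'<0$ lie near $qR=3\pi/2\pmod{2\pi}$, and at these zeros $s(R)\ge c\eta$. Stable bonds are thus supporting bonds, which proves (B).

*Absorption and diffusion.* Fix $\sigma,\varepsilon,\Gamma$ and let $a,d$ be small. The stationary carrier density is

$$n=(1+\sigma|\psi|^2-d\theta\Delta)^{-1}|\psi|^2 .$$

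As $d\to0$, this inverse converges in norm as a map from $H^2$ to $L^2$, also with the weight above. The same is true when $\lambda/\Gamma$ is added to the operator. The absorption term is a regular perturbation.

The stationary field equation therefore converges in $C^2$, as a map from weighted $H^2$ to weighted $L^2$. The nondegenerate fold persists, and its modes converge in weighted $L^2$. The eigenvalue problem with $\delta n$ eliminated converges in norm for bounded $\lambda$. Large $\lambda$ are excluded uniformly by the estimate used for (3). So (A) persists.

Diffusion moves $p$ slightly and adds a tail exponent of order $(d\theta)^{-1/2}$, which enters only the remainder. The quantities $\mathbf v,\mathcal A,\mathcal B$ are weighted integrals of convergent functions. By (12), the inequalities in (B) follow from the open condition $\mathrm{Im}(\mathcal A\bar{\mathcal B})>0$, so they persist too. The same argument covers small changes of $\sigma,\theta,\gamma$. ∎

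---

These results have limits. Theorem 2 concerns bright solitons with self-focusing at large detuning, and it proves stability only for fast carriers. The dark solitons simulated in [1] lie elsewhere in parameter space. We have not verified (A) and (B) for them, so the agreement in the ordering of thresholds is qualitative.

The windows have width of order $\eta$, and the spacing required depends on $S$. Switching here means removing or inserting a profile, and we do not model the address beam. Finally, part (i) follows a failing soliton only until its height has dropped by a fixed amount. We prove that no defective pattern persists in the coherent window, but not that the ensuing collapse ends in the homogeneous state.

In conclusion, near a stable fold with supporting bonds, the number of neighbours that a soliton needs decides how coherent a hexagonal pattern is. As the pump rises, this number drops from six to zero in equal steps, and the first steps raise the fraction of independent pixels from $0$ to $1/7$ and $1/3$. The resulting threshold ratios can be tested without any fitted parameter.

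---

[1] V. B. Taranenko, C. O. Weiss and B. Schäpers, *From coherent to incoherent hexagonal patterns in semiconductor resonators*, arXiv preprint (August 2001).

[2] A. G. Vladimirov, J. M. McSloy, D. V. Skryabin and W. J. Firth, Phys. Rev. E **65**, 046606 (2002).

[3] J. M. McSloy, W. J. Firth, G. K. Harkness and G.-L. Oppo, Phys. Rev. E **66**, 046606 (2002).

[4] S. Zelik and A. Mielke, Mem. Amer. Math. Soc. **198**, no. 925 (2009).

[5] L. Bengel, arXiv:2312.08205; L. Bengel and B. de Rijk, *Existence and stability of soliton-based frequency combs in the Lugiato–Lefever equation* (2025).

[6] K. Xie, J. Wu and X. Xie, arXiv:2612.04282.

[7] S.-I. Ei, Y. Nishiura and K.-I. Ueda, Japan J. Indust. Appl. Math. **18**, 181 (2001).

[8] R. Kusdiantara and H. Susanto, arXiv:1911.04416.

[9] J. J. Bramburger and B. Sandstede, arXiv:2203.11347.

[10] B. Helffer and J. Sjöstrand, *From resolvent bounds to semigroup bounds*, arXiv:1001.4171.

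[11] M. K. Kwong, Arch. Rational Mech. Anal. **105**, 243 (1989); S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007).

[12] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); Comm. Pure Appl. Math. **39**, 51 (1986).
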